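\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{prob}{Problem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tr}{tr}
\def\PSL{{\rm PSL}}\def\SL{{\rm SL}}\def\GL{{\rm GL}}\def\Sp{{\rm Sp}}\def\Sz{{\rm Sz}}
\def\GamL{\Gamma{\rm L}}
\def\G{\Gamma}\def\K{{\bf K}}\def\F{\mathbb{F}}\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}\def\B{\mathcal{B}}\def\tH{\widetilde H}
\def\demo{\noindent{\bf Proof}\hskip10pt}
\def\qed{\hfill$\Box$\vspace{3mm}}

\begin{document}
\title{Almost all $2$-arc-transitive graphs of prime power order and large valency are edge-affine covers of $\K_{2^n,2^n}$}
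\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2001 Li asked for a construction and characterisation of the normal covers of prime power order of the basic $2$-arc-transitive graphs, and expected such covers to be rare. We solve this problem asymptotically for the graphs whose valency exceeds an absolute constant. Almost all of them belong to one explicit family of edge-affine covers of $\K_{2^n,2^n}$, parametrised by the additive subgroups of the field of order $2^n$. In particular, almost all have $2$-power order and are distance-regular of diameter $4$. The number of such graphs of order at most $2^k$ is asymptotic to $c_k\,2^{k^2/8-k}/k$, where $c_k$ is explicit and depends only on $k$ modulo $4$.

\bigskip
\noindent{\bf Key words:} $2$-arc-transitive, normal cover, mixed dihedral group, asymptotic enumeration\\
\noindent{\bf Mathematics subject classification:} 05C25, 05C30, 20B25, 20D15
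\end{abstract}

\section{Introduction}

Unless stated otherwise, graphs are finite, simple and connected, and are counted up to isomorphism. A \emph{$2$-arc} is a walk $(u,v,w)$ with $u\ne w$. A graph $\G$ is \emph{$(G,2)$-arc-transitive} if $G\le\Aut(\G)$ is transitive on its vertices and on its $2$-arcs, and is \emph{$2$-arc-transitive} if this holds for $G=\Aut(\G)$. For $N\unlhd G$, the $N$-orbits are the vertices of a quotient graph $\G_N$, and $\G$ is an \emph{$N$-normal cover} of $\G_N$ if the two graphs have equal valency.

Li \cite{Li} showed that each $2$-arc-transitive graph of prime power order is a normal cover of a `basic' graph. The basic graphs are $\K_{p^m}$, $\K_{2^n,2^n}$, $\K_{2^n,2^n}-2^n\K_2$, and the affine graphs of Ivanov and Praeger \cite{IP}. He expected the non-basic examples to be rare and hard to construct, and proposed the following problem.

\begin{prob}{\rm\cite{Li}}\label{prob}
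Construct and characterise the normal covers of prime power order of the basic $2$-arc-transitive graphs of prime power order.
\end{prob}

Hawtin, Praeger and Zhou \cite{HPZ} described the \emph{edge-affine} covers of $\K_{2^n,2^n}$ in terms of \emph{mixed dihedral groups} (see Section~\ref{s:pre}). For each $n$ they constructed one such cover, from a group $\mathcal G(n)$ of class $2$. They later found a cover that is not a Cayley graph \cite{HPZ2}, answering a question from \cite{LMP}. General existence theorems for covers appear in \cite{PS}, and finiteness theorems for restricted orders in \cite{CLP,MSV}. Poto\v cnik, Spiga and Verret \cite{PSV} proved that several classes of vertex-transitive graphs of fixed valency have $x^{\Theta(\log x)}$ members of order at most $x$.

These results do not say how many graphs Problem~\ref{prob} concerns, or what most of them look like. For vertex-transitive graphs in general, Su and Xia \cite{SX} recently proved that almost all are Cayley graphs. Here we show that in Li's class, once finitely many valencies are set aside, almost every graph can be written down explicitly.

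\subsection{Statement of main results}

\begin{defi}\label{def}
{\rm Let $n\ge2$ and $q=2^n$, and let $U$ be an additive subgroup of $\F_q$ of index $2^j$. The graph $\Sigma(n,U)$ has vertex set $\{0,1\}\times\F_q\times(\F_q/U)$, and its edges are the pairs
\[
\{(0,x,a),\,(1,y,c)\}\quad\text{with}\quad a+c=xy+U.
\]
It has order $2^{n+j+1}$ and valency $2^n$.}
\end{defi}

The construction itself is classical. For $j\ge1$ these graphs are incidence graphs of symmetric transversal designs, and hence are antipodal distance-regular graphs of diameter $4$; see \cite{Drake,ILPP}. Our main result is that almost nothing else occurs. It is uniform in the prime, the valency and the basic graph.

\begin{thm}\label{main}
There is an absolute constant $d_0$ such that the following holds for all sufficiently large $k$. With at most $2^{0.123k^2}$ exceptions, every $2$-arc-transitive graph of valency at least $d_0$, whose order is a prime power not exceeding $2^k$, is isomorphic to a graph $\Sigma(n,U)$.
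\end{thm}

The next theorem shows that the exceptions are negligible. Put
\[
c_k=\frac83\,\prod_{i\ge1}(1-2^{-i})^{-1}\,\sum_{j\in\Z}2^{-2(j-k/4)^2}.
\]

\begin{thm}\label{family}
\begin{enumerate}
\item[{\rm(1)}] Each $\Sigma(n,U)$ is a $2$-arc-transitive edge-affine normal cover of $\K_{2^n,2^n}$.
\item[{\rm(2)}] For $n\ge4$, we have $\Sigma(n,U)\cong\Sigma(n,U')$ if and only if $U$ and $U'$ lie in the same orbit of $\GamL(1,2^n)$.
\item[{\rm(3)}] The number of graphs $\Sigma(n,U)$ of order $2^k$ is $(1+o(1))\,c_k\,2^{k^2/8-k}/k$.
\end{enumerate}
\end{thm}

Only finitely many graphs $\Sigma(n,U)$ have valency less than $d_0$, and $0.123<1/8$. The two theorems therefore give the following.

\begin{cor}\label{cor}
As $k\to\infty$, the number of $2$-arc-transitive graphs of valency at least $d_0$ and of prime power order at most $2^k$ is
\[
(1+o(1))\,\frac{c_k}{k}\,2^{k^2/8-k}.
\]
Almost all of them have order exactly $2^k$ and are distance-regular edge-affine covers of complete bipartite graphs.
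\end{cor}

\begin{rem}
{\rm (a) The proof of Theorem~\ref{family} shows that a typical graph of order $x$ has valency about $x^{3/4}$, and that its mixed dihedral group is a quotient of the group $\mathcal G(n)$ of \cite{HPZ}.

(b) We have not computed $d_0$, and we do not know whether the valencies below $d_0$ can be included in Corollary~\ref{cor}. The proofs depend on the classification of the finite simple groups.

(c) Counting $p$-groups one central layer at a time is a standard idea; see Higman \cite{Higman} and Mann \cite{Mann}. The modules $E_c$ in Section~\ref{s:aff} are analogues of the nucleus in $p$-group generation \cite{OB}. The usual form of this method gives bounds $2^{O(k^2)}$, and the work here lies in bringing the constant below $1/8$ for every competing family.}
\end{rem}

Section~\ref{s:pre} contains notation and preliminary results, and Theorem~\ref{family} is proved in Section~\ref{s:fam}. We count the covers that are not edge-affine in Section~\ref{s:non}, and the edge-affine covers in Section~\ref{s:aff}. Theorem~\ref{main} is deduced in Section~\ref{s:end}.

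\section{Preliminaries}\label{s:pre}

\subsection{Notation and concepts for graphs and groups}

Logarithms are to base $2$. If $G$ acts on a bipartite graph, then $G^+$ is the subgroup fixing both biparts; for a non-bipartite graph, $G^+=G$. For a $G$-module $M$ we write $M^G$ for the fixed space and $h^i(G,M)$ for $\dim H^i(G,M)$. We use repeatedly that the Gaussian binomial coefficient satisfies $\binom nj_2\le4\cdot2^{j(n-j)}$.

Following \cite{HPZ}, a finite group $H=\langle X,Y\rangle$ is an \emph{$n$-dimensional mixed dihedral group} if $X\cong Y\cong C_2^n$ and $H/H'\cong C_2^{2n}$. Its graph $\Sigma(H,X,Y)$ has the right cosets of $X$ and of $Y$ as vertices, two of which are adjacent when they meet. A $(G,2)$-arc-transitive $N$-normal cover of $\K_{2^n,2^n}$ is \emph{edge-affine} if $G/N$ has a normal subgroup $C_2^{2n}$ that fixes the biparts and is regular on the edges of $\K_{2^n,2^n}$.

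\subsection{The basic graphs}

We need Li's reduction in the group-theoretic form given by its proof; see \cite{Li} and also \cite{LMP}. The affine graphs of \cite{IP} arise in case (3).

\begin{prop}\label{li}
Let $\G$ be a $2$-arc-transitive graph of $p$-power order and valency at least $3$, and let $G=\Aut(\G)$. Then $\G$ is an $N$-normal cover of $\G_N$ for some semiregular $p$-subgroup $N\unlhd G$, the group $\overline G=G/N$ is $2$-arc-transitive on $\G_N$, and one of the following holds.
\begin{enumerate}
\item[{\rm(1)}] $\G_N$ is $\K_m$ or $\K_{m,m}-m\K_2$, and $\overline G{}^+$ is almost simple and $3$-transitive of degree $m$.
\item[{\rm(2)}] $\G_N=\K_{2^n,2^n}$.
\item[{\rm(3)}] $p=2$, and $\overline G$ has an elementary abelian normal subgroup which is regular on each $\overline G{}^+$-orbit on vertices.
\end{enumerate}
\end{prop}

\begin{prop}{\rm\cite[Proposition 3.1 and Theorem 1.6]{HPZ}}\label{hpz}
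Let $\G$ be a $(G,2)$-arc-transitive $N$-normal cover of $\K_{2^n,2^n}$, with $n\ge4$. Then one of the following holds.
\begin{enumerate}
\item[{\rm(1)}] $\soc(G^+/N)=J\times J$, where $J$ is $A_{2^n}$ or $\PSL(2,2^n-1)$, with one factor acting on each bipart.
\item[{\rm(2)}] The cover is edge-affine, the preimage $H$ of $\soc(G^+/N)\cong C_2^{2n}$ is a mixed dihedral group, and $\G\cong\Sigma(H,X,Y)$, where $X,Y$ are the stabilisers in $H$ of two adjacent vertices.
\end{enumerate}
\end{prop}

We also use the classification of the $2$-transitive groups of sufficiently large degree $d$; see \cite[Chapter 7]{Cam}. In the almost simple case the socle is itself $2$-transitive, and is one of $A_d$, $\PSL(m,q)$, ${\rm PSU}(3,q)$, $\Sz(q)$, ${\rm Ree}(q)$ and $\Sp(2m,2)$. In the affine case a point stabiliser either lies in $\GamL(1,d)$, or has soluble residual $\SL(m,q)$, $\Sp(2m,q)$ or $G_2(q)$ (with $q$ even) acting on its natural module.

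\subsection{Three counting lemmas}

\begin{lem}\label{choice}
Suppose that each member of a set $\mathcal S$ is determined by a sequence of choices, where the available options depend on the earlier choices. If, for each member, the product of the numbers of options along its sequence is at most $M$, then $|\mathcal S|\le M$.
\end{lem}

\demo Make each choice uniformly at random. Each member of $\mathcal S$ is obtained with probability at least $1/M$. \qed

\begin{lem}\label{birk}
Let $g$ be a unipotent linear map, with at most $\iota$ Jordan blocks, on an $\F_2$-space of dimension at most $2\iota$. Then there are at most $2^{\iota\tau-\tau^2/2+3\tau}$ invariant subspaces of codimension $\tau$.
\end{lem}

\demo By duality we may count invariant subspaces of dimension $\tau$. Let $(z_i)$ be the partition conjugate to the Jordan type of $g$, so that $z_i\le\iota$. Let $(x_i)$ be the corresponding partition for the subspace; there are at most $2^\tau$ possibilities for it. Put $y_i=z_i-x_i$. By Birkhoff's formula (see \cite{Butler}), the number of subspaces of this type is
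\[
\prod_i2^{x_{i+1}y_i}\binom{z_i-x_{i+1}}{x_i-x_{i+1}}_2\le4^\tau\,2^{\sum x_iy_i}.
\]
The function $xy/(x+y)$ is increasing and superadditive, and $\sum y_i\le2\iota-\tau$. Hence $\sum x_iy_i\le\iota\sum x_iy_i/z_i\le\tau(2\iota-\tau)/2$. \qed

Recall that a \emph{primitive prime divisor} of $2^n-1$ is a prime $r$ modulo which $2$ has order $n$. By Zsigmondy's theorem one exists for each $n>6$, and clearly $r>n$.

\begin{lem}\label{sidon}
Let $n$ be large, and let $\alpha$ be an element of an additive abelian group. Suppose that the order of $\alpha$ divides $2^n-1$, is at least $2^{n/4}$, and is divisible by a primitive prime divisor $r$ of $2^n-1$. Put $\A=\{2^i\alpha:0\le i<n\}$. If $f$ is a non-negative function on the group with $\sum f\le k$ and $f\le k/s$, then
\[
\sum_{\mu-\lambda\in\A}f(\lambda)f(\mu)\le 300\,k^2/\sqrt s.
\]
\end{lem}

\demo We first bound the number of representations of a non-zero element as $(2^i-2^l)\alpha$. Suppose that $(i,l)$ and $(i+a,l+c)$ are distinct representations with $|a|,|c|\le n/200$. Then $a,c\ne0$ and
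\begin{equation}\label{e:sid}
2^i(1-2^a)\equiv2^l(1-2^c)\pmod{|\alpha|}.
\end{equation}
By the pigeonhole principle, $t(i-l)\equiv e\pmod n$ for some $1\le t\le10$ and $|e|\le n/10$. Raising \eqref{e:sid} to the power $t$ gives $2^{e'}(2^{|a|}-1)^t\equiv\pm(2^{|c|}-1)^t$ with $|e'|\le0.15n$. After clearing denominators both sides have absolute value at most $2^{0.2n}$, so they are equal. Thus $|a|=|c|$.

Now reduce \eqref{e:sid} modulo $r$. If $a=c$ then $i=l$, which is impossible. If $a=-c$ then $2^{i+a}\equiv-2^l\pmod r$, and this determines $a$. Dividing the range of each index into $200$ intervals, we see that there are at most $2\cdot200^2$ representations.

Put $D(\mu)=\sum_{\lambda\in\mu-\A}f(\lambda)$. Expanding the square and separating the diagonal terms gives $\sum f(\mu)D(\mu)^2\le(2\cdot200^2+1)k^3/s$. The lemma follows from the Cauchy--Schwarz inequality. \qed

\section{Proof of Theorem~\ref{family}}\label{s:fam}

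(1)\quad Write $\Sigma=\Sigma(n,U)$. For $s,t\in\F_q$ and $z\in\F_q/U$, define an automorphism $g(s,t,z)$ of $\Sigma$ by
\[
(0,x,a)\mapsto(0,\,x+s,\,a+tx+z),\qquad(1,y,c)\mapsto(1,\,y+t,\,c+sy+st+z).
\]
These maps form a group $H(U)$ which is regular on edges. The subgroups $X=\{g(s,0,0)\}$ and $Y=\{g(0,t,0)\}$ are the stabilisers of the adjacent vertices $(1,0,0)$ and $(0,0,0)$, and $[g(s,0,0),g(0,t,0)]=g(0,0,st)$. So $H(U)$ is a mixed dihedral group with derived subgroup $Z=\{g(0,0,z)\}$, and $\Sigma\cong\Sigma(H(U),X,Y)$.

For $\lambda\in\F_q^\times$, the substitution $x\mapsto\lambda x$, $y\mapsto\lambda^{-1}y$ is an automorphism. So is the interchange of the first coordinates $0$ and $1$. These maps normalise $H(U)$, and with it they generate a $2$-arc-transitive group. Since $\Sigma_Z=\K_{q,q}$, part (1) follows.

\medskip\noindent
(2)\quad Subgroups in the same orbit clearly give isomorphic graphs. For the converse we may assume that $0\ne U\ne\F_q$. We first show that $H(U)$ is determined by the graph.

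Two distinct vertices in the same bipart have no common neighbour exactly when they lie in the same $Z$-orbit. So $\Aut(\Sigma)$ acts on $\Sigma_Z$. The kernel is semiregular, and hence equals $Z$. A $4$-cycle $(x,y,x',y')$ of $\Sigma_Z$ lifts to a $4$-cycle if and only if $(x+x')(y+y')\in U$. Thus $\Aut(\Sigma)/Z$ is intransitive on $4$-cycles, and by Proposition~\ref{hpz} the group $S=\soc(\Aut(\Sigma)^+/Z)$ is elementary abelian and edge-regular.

Both $S$ and $H(U)/Z$ are self-centralising, so both contain the centre of the $2$-group $S\cdot H(U)/Z$. The automorphisms in (1) act irreducibly on $H(U)/Z$, and therefore $S=H(U)/Z$.

By arc-transitivity, an isomorphism $\Sigma(n,U)\to\Sigma(n,U')$ now yields an isomorphism $H(U)\to H(U')$ preserving $X$ and $Y$. So there are additive bijections $f_1,f_2,f_3$ with
\[
f_1(x)f_2(y)+U'=f_3(xy+U).
\]
Let $W,W'$ be the annihilators of $U,U'$ under the trace form. There is a bijection $w'\mapsto w$ from $W'$ to $W$ such that $\tr(w'f_1(x)f_2(y))=\tr(wxy)$ for all $x,y$. In other words $f_2^*m_{w'}f_1=m_w$, where $m_w$ is multiplication by $w$ and $f_2^*$ is the adjoint of $f_2$.

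Fixing $w_0'\ne0$, we obtain $f_1^{-1}m_{w'/w'_0}f_1=m_{w/w_0}$. Hence $w'/w_0'\mapsto w/w_0$ extends to an isomorphism of subfields, and so to an automorphism of $\F_q$. Thus $W$ and $W'$ are equivalent under $\GamL(1,q)$, and so are $U$ and $U'$.

\medskip\noindent
(3)\quad We count the orbits of $\GamL(1,2^n)$ on $j$-dimensional subspaces, where $n=k-1-j$. Since $j(n-j)=j(k-1-2j)$, the values of $j$ outside $[0.3n,0.4n]$ contribute at most $2^{(1/8-\epsilon)k^2}$ for some $\epsilon>0$. Suppose that $j$ is inside this interval.

Let $1\ne g\in\GamL(1,2^n)$. The fixed space of $g$ on $\F_q$ has dimension at most $n/2$, and so the same holds on every quotient module. Build a $g$-invariant subspace one composition factor at a time. There are at most $2^{n/2}$ options for a trivial factor. There are at most $2^n$ options for a non-trivial factor, and such a factor has dimension at least $2$. So $g$ fixes at most $2^{j+jn/2}$ subspaces of dimension $j$. By the orbit-counting lemma, the number of orbits is
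\[
(1+o(1))\frac{1}{n2^n}\binom nj_2=(1+o(1))\,\frac{2^{j(n-j)-n}}{n}\prod_{i\ge1}(1-2^{-i})^{-1}.
\]
Now $j(n-j)-n=k^2/8-k+1-2(j-k/4)^2$. The sum over $j$ is therefore concentrated where $n\sim3k/4$, and part (3) follows. \qed

\section{Covers that are not edge-affine}\label{s:non}

A \emph{dipole} consists of two vertices joined by $d$ parallel edges. By a \emph{base} we mean a triple $(\Sigma,Q,p)$ from the following list. In (B1)--(B3), $m$ is a power of $p$ and $J$ is $A_m$ or $\PSL(2,m-1)$.
\begin{enumerate}
\item[(B1)] $p$ is odd, $\Sigma=\K_m$ and $Q=J$.
\item[(B2)] $p=2$, $\Sigma=\K_{m,m}-m\K_2$ and $Q=J$.
\item[(B3)] $p=2$, $\Sigma=\K_{m,m}$ and $Q=J\times J$.
\item[(B4)] $p=2$, $\Sigma$ is a dipole, and $Q$ is a simple group acting $2$-transitively on its edges.
\item[(B5)] $p=2$, $\Sigma$ is a dipole with $d$ odd, and $Q=\F_d\rtimes Q_0$ acts naturally on its edges, where $Q_0\le\F_d^\times$ has order at least $d^{1/4}$ and this order is odd or a power of $2$.
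\end{enumerate}
Let $\Lambda$ be the lift of $Q$ to the universal covering tree of $\Sigma$, and let $F=\pi_1(\Sigma)$, so that $\Lambda/F=Q$. A regular cover of $\Sigma$ of $p$-power degree along which $Q$ lifts is the quotient of the tree by a subgroup $N\unlhd\Lambda$ of $p$-power index in $F$. The goal of this section is the following bound.

\begin{prop}\label{nonaff}
If $k$ and the valency $d$ of $\Sigma$ exceed suitable absolute constants, then $\Lambda$ has at most $2^{0.12k^2}$ normal subgroups $N\le F$ such that $|F:N|$ is a power of $p$ not exceeding $2^k$ and the corresponding cover is a simple graph of order at most $2^{k+1}$. In case {\rm(B5)} we assume that $d\le k+1$.
\end{prop}

Let $D=F/F'$, a $\Z Q$-module, and let $\rho$ be its rank. Let $\delta$ be the least dimension of a non-trivial simple $\F_pQ$-module. For simple $\F_pQ$-modules $S,S'$, let $e(S,S')$ be $\dim\Ext^1_{\F_pQ}(S,S')$, decreased by $1$ if both modules are trivial.

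\begin{lem}\label{chief}
Let $0<\epsilon\le1$ and $\gamma\ge0$, and suppose that the following hold.
\begin{enumerate}
\item[{\rm(a)}] $\Hom_Q(D,\F_p)=0$, and $\dim\Hom_Q(D,S)\le\epsilon\dim S$ for every simple module $S$.
\item[{\rm(b)}] $\sum_{l<i}e(S_l,S_i)\le\gamma a^2+a$ for every sequence $(S_i)$ of simple modules of total dimension~$a$.
\end{enumerate}
Then the number of subgroups $N\unlhd\Lambda$ of index $p^a$ in $F$ is at most
\[
p^{(\gamma+\epsilon/2)a^2+2a}\;2^a\,\bigl(\rho(a+1)\bigr)^{a/\delta}.
\]
\end{lem}

\demo Take a $\Lambda$-chief series $F=N_0>N_1>\dots>N_t=N$. Then $S_i=N_{i-1}/N_i$ is a simple $\F_pQ$-module, of dimension $s_i$ say. Put $M_i=N_i/[N_i,F]$. The subgroup $N_i$ is determined by a $Q$-homomorphism $M_{i-1}\to S_i$. Commutation gives an exact sequence of $\Z Q$-modules
\[
S_i\otimes D\to M_i\to M_{i-1}\to S_i\to0 .
\]
In particular each $M_i$ is generated as a group by $\rho(a+1)$ elements, and so has at most this many isomorphism types of simple quotient.

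By (a) and left exactness, $\dim\Hom_Q(S_i\otimes D,S)\le\epsilon s_i\dim S$ for each simple $S$. Also
\[
\dim\Ext^1_{\Z Q}(S_i,S)\le\dim\Ext^1_{\F_pQ}(S_i,S)+\dim\Hom_Q(S_i,S),
\]
as one sees from the $p$-th power map of an extension. Applying $\Hom_Q(-,S)$ to the exact sequence, we find for non-trivial $S$ that
\[
\dim\Hom_Q(M_i,S)\le\dim\Hom_Q(M_{i-1},S)+\epsilon s_i\dim S+e(S_i,S).
\]

For the trivial module we use coinvariants instead. Let $p^{\ell_i}$ be the order of the $p$-part of $H_0(Q,M_i)$. By (a), $H_0(Q,D)$ is finite and $\ell_0=0$. Taking homology gives
\[
\ell_i\le\ell_{i-1}+\epsilon s_i+\dim H_1(Q,S_i)-\dim H_0(Q,S_i)=\ell_{i-1}+\epsilon s_i+e(S_i,\F_p),
\]
and $\dim\Hom_Q(M_i,\F_p)\le\ell_i$. In both cases, therefore,
\[
\dim\Hom_Q(M_{i-1},S_i)\le\epsilon s_i+\sum_{l<i}\bigl(\epsilon s_ls_i+e(S_l,S_i)\bigr).
\]
At each step we choose whether $S_i$ is trivial, then its isomorphism type if it is not, and then the homomorphism. At most $a/\delta$ of the $S_i$ are non-trivial, so the bound follows from (b) and Lemma~\ref{choice}. \qed

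\noindent{\bf Proof of Proposition~\ref{nonaff}}\quad Throughout, $o(1)$ refers to $d\to\infty$. Condition (a) may be checked over the algebraic closure. We use the lower bounds for the degrees of representations in \cite[Section 5.3]{KL}. In particular $\delta\to\infty$ in cases (B1)--(B4). Since the cover is simple, $d\le2^{k+1}$, and so $\log\rho=O(k)$. In case (B5) we have $\rho\le k$. So in all cases the last factor in Lemma~\ref{chief} is $2^{o(1)k^2+O(k\log k)}$. As $a\le k/\log p$, it is enough to verify (a) and (b) with
\begin{equation}\label{e:goal}
(\gamma+\epsilon/2)/\log p\le5/42+o(1).
\end{equation}

\smallskip\noindent{\it Step 1: three special cases.}\quad In (B5), $D$ is the augmentation submodule of the permutation module. Over $\overline\F_2$ it is a sum of distinct simple modules of dimension $|Q_0|$, so (a) holds with $\epsilon=d^{-1/4}$. Every non-trivial simple module is projective and $h^1(Q,\F_2)\le1$, so (b) holds with $\gamma=0$.

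In (B1) with $J=\PSL(2,m-1)$, the number $m-1$ is a large power of $2$, and so $m=p$. The module $D$ is generated by one oriented triangle, which is reversed by an element of $Q$. Also $Q$ is $2$-generated. So we may take $\epsilon=\gamma=1$, and \eqref{e:goal} holds because $p$ is large.

In (B2) with $J=\PSL(2,r)$, where $r=m-1$, the group $\Lambda$ is an amalgam of two groups of odd order over a cyclic group $C$ of order $(r-1)/2$. Hence $\Lambda\to J$ lifts to an epimorphism $\Lambda\to\SL(2,r)$, with kernel $F_1$ say. The subgroup $N\cap F_1$ determines $N$ up to $2^{k+1}$ possibilities, so we may replace $F$ by $F_1$ and $Q$ by $\SL(2,r)$.

Let $S$ be a simple $\overline\F_2Q$-module. By the Mayer--Vietoris sequence and the character table of $J$,
\[
h^1(Q,S)\le h^1(\Lambda,S)\le\dim S^C\le3,
\]
and $h^1(\Lambda,S)=0$ if $S$ is trivial. The $2$-primary cohomology of $Q$ has period $4$, so $h^2(Q,S)=h^1(Q,S^*)$. By the inflation-restriction sequence, $\dim\Hom_Q(D,S)\le h^1(\Lambda,S)+h^2(Q,S)$. A non-trivial $S$ has dimension at least $(r-1)/2$. Thus (a) holds with $\epsilon=o(1)$. Summing over the composition factors of $\Hom(S,S')$ gives (b) with $\gamma=o(1)$. By the K\"unneth formula, (b) also holds with $\gamma=o(1)$ in (B3) for this $J$.

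\smallskip\noindent{\it Step 2: condition {\rm(a)} holds with $\epsilon=o(1)$ in the remaining cases.}\quad Let $Q=A_m$ in (B1) or (B2). Then $D$ is generated by one triangle or one $4$-cycle, respectively. (In (B2), any three vertices of a bipart have a common neighbour, so $4$-cycles generate the homology.) There is no trivial quotient: in (B1) a triangle can be reversed, and in (B2) the three $4$-cycles of a subgraph $\K_{2,3}$ sum to zero modulo $2$.

For non-trivial $S$, the space $\Hom_Q(D,S)$ embeds in the fixed space of $A_{m-4}$. Take $\lfloor m/8\rfloor$ disjoint $4$-sets. The pointwise stabiliser of one of them and that of the union of the others generate $A_m$. So the corresponding fixed spaces are independent, and (a) follows.

In (B4), $D$ is the augmentation submodule $I$ of the permutation module. It has no trivial quotient, because $u-w=(u-v)+(v-w)$ and $Q$ is $2$-transitive. Let $S$ be a non-trivial simple $\overline\F_2Q$-module. There are three possibilities.
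\begin{itemize}
\item $Q$ is alternating or of Lie type in odd characteristic. Then $\dim S\ge d^{3/5}$, while $\dim\Hom_Q(I,S)\le d/\dim S$.
\item $Q$ is of Lie type in characteristic $2$ and a point stabiliser $C$ is parabolic. Then $d$ is odd, so $\dim\Hom_Q(I,S)=\dim S^C$. By \cite{Curtis}, this is at most $1$, and is non-zero for only one non-trivial $S$. That module is therefore defined over $\F_2$, and its $\F_2$-form contains an orbit of $d$ vectors. So $\dim S\ge\log d$.
\item $Q=\Sp(2m,2)$. The stabiliser $C$ of a point $u$ is an orthogonal group, and it acts primitively on the other points as on its non-zero singular vectors. Let $v_1,\dots,v_{m-2}$ be a basis of a totally singular subspace. Suppose that $\sum\phi_i(u-v_i)=0$ with $\phi_i\in\Hom_Q(I,S)$. Then $\phi_1(u-v_1)$ is fixed by $C_{v_1}$ and by $C_{v_2,\dots,v_{m-2}}$, which generate $C$. Hence $\phi_1(v-v')=0$ for all $v,v'\ne u$, and $\phi_1=0$. Similarly every $\phi_i=0$, so $(m-2)\dim\Hom_Q(I,S)\le\dim S$.
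\end{itemize}
Thus (a) holds in (B4). It follows that (a) holds in (B3), where $D=I\otimes I$.

\smallskip\noindent{\it Step 3: condition {\rm(b)} in the remaining cases.}\quad Here $Q$ is perfect. Let $M=\bigoplus S_i$, and let $\tau$ be the number of trivial $S_i$. For simple $S,S'$ write $V=\Hom(S,S')$, so that $\dim\Ext^1_{\F_pQ}(S,S')=h^1(Q,V)$. The sum of $\dim V^Q$ over the pairs of non-trivial terms of the sequence is at most $a^2/\delta=o(1)a^2$.

Suppose that $p=2$ and that $Q$ is not a Suzuki group. Then $Q=\langle t,g\rangle$ with $t^2=g^3=1$, by \cite{Ev,LS,LM}. (For $A_m\times A_m$, combine generating pairs of $A_m$ coming from the triangle groups $(2,3,7)$ and $(2,3,8)$; each of these maps onto all large alternating groups \cite{Ev}.) A cocycle is determined by its values at $t$ and $g$, so
\[
h^1(Q,V)\le\psi(S,S')+\dim V^Q,\qquad\text{where }\psi(S,S')=\dim V^t-\dim V^g.
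\]
The function $\psi$ is symmetric and biadditive, and this inequality shows that $\psi(S,S)\ge-\dim S$. If $t$ has $f$ Jordan blocks of size $1$ on $M$, then $\psi(M,M)\le(a^2+f^2)/2-a^2/3$.

The three $\langle g\rangle$-conjugates of $t$ generate $Q$. So $t-1$ has rank at least $\frac13\dim S$ on each non-trivial $S$, and $f\le(a+2\tau)/3$. For two trivial modules we have $e=-1$ and $\psi=0$. Therefore
\[
\sum_{l<i}e(S_l,S_i)\le\frac{a^2}{12}+\frac{(a+2\tau)^2}{36}-\frac{\tau^2}2+a+o(1)a^2\le\Bigl(\frac5{42}+o(1)\Bigr)a^2+a,
\]
the maximum being attained at $\tau=a/7$.

Suppose that $p$ is odd and $Q=A_m$. By \cite{Ev}, $Q=\langle t,g\rangle$ with $t^2=g^4=1$. The same argument applies with $\psi=\dim V-\dim V^t-\dim V^g$, for which $\psi(M,M)\le a^2/4$. So $\gamma=1/8+o(1)$, and \eqref{e:goal} holds since $\log p>3/2$.

Finally let $Q=\Sz(q)$. Take a subgroup $D_{10}$ and an involution $t$ in it. There are $q$ elements $y$ with $y^2=t$. By \cite{Suz}, a proper subgroup containing $D_{10}$ and such a $y$ lies in $N_Q(C_5)$ or is a subfield subgroup $\Sz(q_0)$. For each $q_0$ only one of the latter contains $D_{10}$, because in $\Sz(q_0)$ the subgroups $D_{10}$ are conjugate and $|N_Q(D_{10})|=20$. These subgroups account for at most $2+\sum q_0<q$ of the elements $y$. Hence $Q$ is a quotient of $D_{10}*_{C_2}C_4$.

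The simple $\overline\F_2Q$-modules are tensor products of twists of the natural $4$-dimensional module \cite{St}. The natural module is free over $C_4$, and an element of order $5$ has Brauer character $-1$ on it. So, unless $S$ and $S'$ are both trivial, the Mayer--Vietoris sequence gives
\[
h^1(Q,V)\le\tfrac14\dim V-\tfrac12\dim V^{C_5}+\dim V^Q.
\]
If both are non-trivial, then $\dim V^{C_5}\ge\frac3{16}\dim V$. Since $\frac14\tau(a-\tau)+\frac5{64}(a-\tau)^2\le a^2/11$, we may take $\gamma=1/11+o(1)$. This establishes \eqref{e:goal} in every case. \qed

\section{Edge-affine covers}\label{s:aff}

Throughout this section $H=\langle X,Y\rangle$ is an $n$-dimensional mixed dihedral $2$-group with $n+\log|H'|\le k$. Also $B\le\Aut(H)$ preserves $\{X,Y\}$ and interchanges its members, and the subgroup $C$ of index $2$ fixing $X$ and $Y$ is transitive on $X\setminus\{1\}$. Call $(H,B)$ \emph{special} if $X$ and $Y$ are non-isomorphic $C$-modules and $\Sigma(H,X,Y)\cong\Sigma(n,U)$ for some $U$.

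\begin{prop}\label{aff}
If $n$ and $k$ exceed suitable absolute constants, then at most $2^{0.1225k^2}$ isomorphism types of triples $(H,X,Y)$ arise from pairs $(H,B)$ that are not special.
\end{prop}

\subsection{A torus and its weights}

Fix an integer $s$ with $300/\sqrt s\le10^{-5}$, and assume that $n$ is large in terms of $s$.

\begin{lem}\label{torus}
There are an abelian subgroup $T\le C$ and a $2$-element $b\in N_B(T)\setminus C$ with the following properties.
\begin{enumerate}
\item[{\rm(1)}] Every prime divisor of $|T|$ exceeds $2^s$.
\item[{\rm(2)}] $T$ induces on $X$ a subgroup of a Singer cycle, whose order is at least $2^{n/4}$ and is divisible by a primitive prime divisor $r$ of $2^n-1$.
\item[{\rm(3)}] If $X$ is a self-dual $T$-module, then some $2$-element $w\in C$ inverts $T$.
\end{enumerate}
\end{lem}

\demo Let $C_0$ be $C$ if $C$ is soluble, and the soluble residual of $C$ otherwise. Let $P$ be a Sylow $r$-subgroup of $C_0$ and let $T_0=C_{C_0}(P)$. The group $P$ is irreducible on $X$ and on $Y$, so $T_0$ lies in a product of two Singer cycles. Let $T$ be the Hall subgroup of $T_0$ for the primes exceeding $2^s$. The Frattini argument provides $b$. The part of $2^n-1$ made up of primes at most $2^s$ is $O(n)$, so $|T_0^X:T^X|=O(n)$, where the superscript denotes the group induced on $X$.

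If $C$ is soluble, then $C\le\GamL(1,2^n)^2$, and so $|T_0^X|\ge(2^n-1)/n^2$. Otherwise $J=C_0^X$ is quasisimple, and $C_0$ is either $J\times J$ or a central extension of $J$ by an $r'$-group. In both cases $T_0^X=C_J(P^X)$. If $J=\SL(m,q_0)$ with $m\ge3$, this torus has order at least $2^{2n/3}$. In the cases so far $X$ is not self-dual, since self-duality forces $|T^X|$ to divide $2^{n/2}+1$.

In the remaining cases $J$ is the simple group $\Sp(2m,q_0)$, with $m\ge1$, or $G_2(q_0)$. Then $C_0$ is $J$ or $J\times J$. The torus has order $2^{n/2}+1$ or $q_0^2-q_0+1\ge2^{n/3-1}$, respectively, and is inverted by a $2$-element of $J$. This gives $w$. \qed

If $X$ is self-dual put $\eta=1/2$; otherwise put $\eta=1$ and $w=1$. Let $B_0=\langle T,b,w\rangle$. After a choice of coordinates $B_0\le\GamL(1,2^n)\wr S_2$, so there are $2^{O(k)}$ possibilities for $(T,b,w)$. We fix one of them.

A \emph{weight} is a character $T\to\overline\F{}_2^\times$, written additively. For an $\F_2T$-module $M$, let $M_\mu$ be the $\mu$-weight space of $M\otimes\overline\F_2$. When counting submodules we regard $M_0$ as the $\F_2$-space $M^T$. The weights of $X$ form a set $\A=\{\alpha_i=2^i\alpha:i\in\Z/n\Z\}$, and those of $Y$ form a similar set $\B$. The element $b$ interchanges $\A$ and $\B$. We always have $\dim M_\mu=\dim M_{2\mu}$, and each non-zero weight has at least $s$ images under repeated doubling.

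\subsection{The layers of $H$}

Let $\tH=X*Y$ and $H=\tH/N$, so that $N$ is $B_0$-invariant. Put $N_c=\gamma_c(\tH)N$, where $\gamma_c$ denotes the lower central series. For $c\ge2$ define the $B_0$-modules
\[
L_c=N_c/N_{c+1},\qquad M_c=N_c/[N_c,\tH],\qquad E_c=[N_{c-1},\tH]/[N_c,\tH].
\]
The natural map $E_c\to L_c$ is onto; let $R_c$ be its kernel. We have $M_2=E_2\cong X\otimes Y$. For $c\ge3$, commutation maps $L_{c-1}\otimes(X\oplus Y)$ onto $E_c$. In particular $E_c$ and $L_c$ are elementary abelian.

It is convenient to put $L_1=Y$. For $c\ge2$ let $E_c^X$ be the image of $L_{c-1}\otimes X$ in $E_c$. Then $E_2^X=E_2$, and $E_c=E_c^X+(E_c^X)^g$ for every $g\in B_0\setminus C$.

The module $M_{c+1}/E_{c+1}$ is the kernel of $M_c\to L_c$. It contains $R_c$, with quotient $M_c/E_c$. So $M_c/E_c$ has a filtration with factors $R_2,\dots,R_{c-1}$. Given $N_c$, the subgroup $N_{c+1}$ is determined by the submodule $R_c$ of $E_c$, together with an equivariant retraction of $M_c/R_c$ onto $E_c/R_c\cong L_c$. Two retractions differ by a homomorphism $M_c/E_c\to L_c$, so the logarithm of their number is at most
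\begin{equation}\label{e:retr}
\sum_{i<c}\dim\Hom_{B_0}(R_i,L_c).
\end{equation}

Put $m_c(\mu)=\dim L_{c,\mu}$ for $c\ge1$, and $m_0=0$. For $c\ge2$ let $J_c$ be the image of $E^X_{c,0}$ in $L_{c,0}$, and put
\[
\tau_c=m_c(0),\quad\iota_c=\dim J_c,\quad\sigma_c=\tau_c-\iota_c,\quad a_c=\dim E_{c,0}^X,\quad\nu_c^\pm=\sum_im_c(\pm\alpha_i).
\]
Put $\sigma_1=0$, and note that $\sigma_2=0$. Since $L_{c,0}=J_c+J_c^b$,
\begin{equation}\label{e:half}
\sigma_c\le\tau_c/2\le\iota_c\le a_c.
\end{equation}
Let $\tau=\sum\tau_c$, $\nu^\pm=\sum\nu_c^\pm$ and $\nu=\log|H'|-\tau$. Then $n+\nu+\tau\le k$.

The next lemma records the effect of the relations of $X$.

\begin{lem}\label{dims}
Let $c\ge2$.
\begin{enumerate}
\item[{\rm(1)}] For $\mu\ne0$, the dimension of $E^X_{c,\mu}$ is at most $\sum_{0\ne\lambda\in\mu-\A}m_{c-1}(\lambda)$, plus a further $\sigma_{c-1}+m_{c-2}(-\mu)$ if $\mu\in\A$.
\item[{\rm(2)}] $a_2=n$ if $\B=-\A$, and $a_2=0$ otherwise. Moreover $a_{c+1}\le\nu_c^-$.
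\item[{\rm(3)}] If $\A=\B$, then $a_{c+1}\le\frac34\nu_c^-$.
\end{enumerate}
\end{lem}

\demo For $x\in X$, commutation with $x$ gives maps $e_x:L_{c-1}\to E_c$, and we use the same symbol for their composites with $E_c\to L_c$. Identify $X$ with $\F_{2^n}$. After extending scalars we may write $e_x=\sum_ix^{2^i}e_i$, where $e_i$ adds $\alpha_i$ to weights.

The three subgroups lemma gives $[N_c,\tH']\le[N_{c+1},\tH]$. Expanding $[g,xx']=[g,x'x]$ for $g\in N_{c-1}$, we therefore obtain
\begin{equation}\label{e:comm}
e_ie_l=e_le_i\quad\text{as maps }L_{c-1}\to E_{c+1}.
\end{equation}
If $c\ge3$, then $N_{c-1}\le\tH'$, so squaring induces a $T$-homomorphism $\pi:L_{c-1}\to L_c$. Modulo $[N_{c+1},\tH]$ we have $[[g,x],x]=[g,x]^{-2}\equiv[g^2,x]^{-1}$. Thus $e_xe_x=e_x\pi$, and comparing coefficients gives
\begin{equation}\label{e:sq}
e_ie_i=e_{i+1}\pi\quad\text{as maps }L_{c-1}\to E_{c+1}\qquad(c\ge3).
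\end{equation}

(1)\ We have $E^X_{c,\mu}=\sum_le_lL_{c-1,\mu-\alpha_l}$. Only the term $e_iL_{c-1,0}$, which occurs when $\mu=\alpha_i$ and $c\ge3$, needs attention. The subspace $J_{c-1}=\sum_le_lL_{c-2,-\alpha_l}$ has codimension $\sigma_{c-1}$ in $L_{c-1,0}$. For $l\ne i$, \eqref{e:comm} gives $e_ie_lL_{c-2,-\alpha_l}\subseteq e_lL_{c-1,\alpha_i-\alpha_l}$, which has already been counted. The term with $l=i$ has dimension at most $m_{c-2}(-\mu)$.

(2)\ The first assertion holds since $E_2\cong X\otimes Y$. For the second, $E^X_{c+1,0}$ is the image of the map
\[
\Psi:W=\bigoplus_iL_{c,-\alpha_i}\to E_{c+1,0},\qquad(v_i)\mapsto\sum_ie_iv_i.
\]

(3)\ Let $W_1\le W$ be spanned by the vectors $e_lv$ with $v\in L_{c-1,-\alpha_i-\alpha_l}$, where for $c=2$ we require $l\ne i$. We claim that $W=W_1+W_1^b$. For $c\ge3$ this holds because $E_c=E_c^X+(E_c^X)^b$. For $c=2$, the omitted vectors are commutators whose $Y$-weight is $-2$ times their $X$-weight. The element $b^{-1}$ takes each of these to a commutator whose $X$-weight is $-2$ times its $Y$-weight, and this is not omitted, since $3\alpha\ne0$. The claim follows, and so $\dim W_1\ge\nu_c^-/2$.

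By \eqref{e:comm} and \eqref{e:sq}, each spanning vector of $W_1$ is a component of a vector in $\ker\Psi$ with at most two non-zero components. A maximal independent set of these kernel vectors has components whose span contains $W_1$. Hence $\dim\ker\Psi\ge\frac12\dim W_1\ge\nu^-_c/4$. \qed

\subsection{Counting the choices}

Each module above is the direct sum of its part of weight zero and its part of non-zero weight. We treat the two parts separately, and we combine the choices by Lemma~\ref{choice}.

\begin{lem}\label{nonzero}
Over all layers, the logarithm of the product of the numbers of options for the parts of non-zero weight is at most
\[
\eta\sum_{i<c}\sigma_i\nu_c^++2\cdot10^{-5}k^2+O(k\log k).
\]
\end{lem}

\demo Let $R$ be a submodule of $E_i$, and let $L$ be an $\F_2B_0$-module with $L_0=0$. We claim that
\begin{equation}\label{e:hom}
\dim\Hom_{B_0}(R,L)\le\eta\sum_{\mu\ne0}\dim E^X_{i,\mu}\,\dim L_\mu.
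\end{equation}
A homomorphism is determined by its restriction to one weight space $R_\mu$ from each $B_0$-orbit of weights. Suppose that some $g\in B_0\setminus C$ fixes $\mu$. Then $E^X_{i,\mu}$ generates $E_{i,\mu}$ over the polynomial ring in $g$, which is a principal ideal domain. So $R_\mu$ needs at most $\dim E^X_{i,\mu}$ generators. If there is no such $g$, then $\mu$ and $\mu^b$ lie in different orbits of $B_0\cap C$, and $\dim R_\mu\le\dim E^X_{i,\mu}+\dim E^X_{i,\mu^b}$. When $\eta=1/2$, the element $w$ pairs each term used in these bounds with an equal term of opposite weight. This proves \eqref{e:hom}.

Choose the relevant part of $R_c$ by descending from $E_c$ through maximal submodules. At each step we either stop or choose one of at most $\dim E_c\le2k^2$ types of simple quotient, and then choose a homomorphism onto it. Apply \eqref{e:hom} to these steps and to \eqref{e:retr}. The total is at most
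\[
\eta\sum_{i\le c}\sum_{\mu\ne0}\dim E^X_{i,\mu}\,m_c(\mu)+O(k\log k).
\]
Put $f(\mu)=\sum_{c\ge1}m_c(\mu)$ for $\mu\ne0$, and $f(0)=0$. Then $\sum f\le k$ and $f\le k/s$. By Lemma~\ref{dims}~(1), the double sum is at most
\[
\sum_{i<c}\sigma_i\nu_c^++\sum_{\mu-\lambda\in\A}f(\lambda)f(\mu)+\sum_{\mu\in\A}f(-\mu)f(\mu).
\]
The second term is at most $10^{-5}k^2$ by Lemma~\ref{sidon}, and the third is at most $k^2/n$. \qed

\begin{lem}\label{zero}
\begin{enumerate}
\item[{\rm(1)}] Given $\tau_c$ and $\iota_c$, there are at most $2^{a_c\tau_c-\tau_c^2/2+3\tau_c+2}$ options for $R_{c,0}$.
\item[{\rm(2)}] For $i<c$, $\ \dim\Hom_{B_0}(R_{i,0},L_{c,0})\le a_i\tau_c-\iota_i\sigma_c-\sigma_i\iota_c$.
\item[{\rm(3)}] Suppose that $\A=\B=-\A$. Then, given $\tau_2$, there are at most $2^{n\tau_2/2-\tau_2^2/2+3\tau_2}$ options for $R_{2,0}$, and $\dim\Hom_{B_0}(R_{2,0},L_{c,0})\le n\tau_c/2$.
\end{enumerate}
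\end{lem}

\demo The subspace $R_{c,0}\cap E^X_{c,0}$ has dimension $a_c-\iota_c$. Let $R'_c$ be the $\langle b\rangle$-module that it generates. Then $E_{c,0}/R'_c$ has dimension at most $2\iota_c$, and $b$ has at most $\iota_c$ Jordan blocks on it.

(1)\ Choose the subspace first, and then apply Lemma~\ref{birk} to $E_{c,0}/R'_c$. Apart from the term $3\tau_c+2$, the exponent is
\[
\iota_c(a_c-\iota_c)+\iota_c\tau_c-\tau_c^2/2=a_c\iota_c+\iota_c\sigma_c-\tau_c^2/2\le a_c\tau_c-\tau_c^2/2.
\]

(2)\ The module $R_i'$ has $a_i-\iota_i$ generators, and $R_{i,0}/R_i'$ has dimension at most $2\iota_i-\tau_i$. Since $J_c$ generates $L_{c,0}$, the fixed space of $b$ on $L_{c,0}$ has dimension at most $\iota_c$. As $b$ is unipotent, the required dimension is at most $(a_i-\iota_i)\tau_c+(2\iota_i-\tau_i)\iota_c$, which equals the stated bound.

(3)\ The element $w$ permutes the $n$ lines $X_{\alpha_i}\otimes Y_{-\alpha_i}$ and fixes none of them. So it has at most $n/2$ Jordan blocks on $E_{2,0}$, and hence on $R_{2,0}$. This gives the second assertion, and the first follows from Lemma~\ref{birk}. \qed

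\noindent{\bf Proof of Proposition~\ref{aff}}\quad The choice of all the numbers $\tau_c,\iota_c$ contributes a factor $2^{O(k\log k)}$. By Lemmas~\ref{nonzero} and~\ref{zero}, the product of the numbers of options leading to $N$ is at most $2^{\Phi+2\cdot10^{-5}k^2+O(k\log k)}$, where
\[
\Phi=\sum_c\Bigl(a_c\tau_c-\frac{\tau_c^2}2\Bigr)+\sum_{i<c}\bigl(a_i\tau_c-\iota_i\sigma_c-\sigma_i\iota_c\bigr)+\eta\sum_{i<c}\sigma_i\nu_c^+.
\]
In Case 3 below we modify $\Phi$ by using Lemma~\ref{zero}~(3) for the terms coming from $R_{2,0}$. By Lemma~\ref{choice} it suffices to show that $\Phi\le\frac{45}{368}k^2<0.1223k^2$ whenever $(H,B)$ is not special.

Let $\hat a_c\ge a_c$ for each $c$, and let $0\le\zeta\le1$. By \eqref{e:half},
\[
(\tau_i-\zeta\sigma_i)\hat a_c+\iota_i\sigma_c+\sigma_i\iota_c\ \ge\ \tau_i\tau_c-\sigma_i\sigma_c+(1-\zeta)\sigma_i\iota_c\ \ge\ (1-\zeta/4)\tau_i\tau_c.
\]
Since $\sum_{i\le c}\hat a_i\tau_c=(\sum\hat a_c)(\sum\tau_c)-\sum_{i<c}\tau_i\hat a_c$, it follows that
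\begin{multline}\label{e:key}
\sum_c\Bigl(a_c\tau_c-\frac{\tau_c^2}2\Bigr)+\sum_{i<c}\bigl(a_i\tau_c-\iota_i\sigma_c-\sigma_i\iota_c+\zeta\sigma_i\hat a_c\bigr)\\
\le\Bigl(\sum\hat a_c\Bigr)\Bigl(\sum\tau_c\Bigr)-\frac12\Bigl(1-\frac\zeta4\Bigr)\Bigl(\sum\tau_c\Bigr)^2.
\end{multline}
This remains valid if all indices are restricted to be at least $3$. The term involving $\zeta$ absorbs the last sum in $\Phi$ provided that $\eta\nu_c^+\le\zeta\hat a_{c+1}$ for all $c$. We also use the elementary inequality
\[
\theta(n+\nu)\tau-\kappa\tau^2\le\frac{\theta^2k^2}{4(\theta+\kappa)}\qquad(\theta,\kappa>0).
\]

\smallskip\noindent{\it Case 1: $\B\ne-\A$.}\quad Here $a_2=0$. Apply \eqref{e:key} with $\hat a_c=a_c$ and $\zeta=0$, and bound the last sum in $\Phi$ by $\tau\nu^+/2$. If $\B\ne\A$, then $\nu^\pm\le\nu/2$, because $b$ interchanges $\pm\A$ and $\pm\B$. If $\B=\A$, then $\nu^++\nu^-\le\nu$. In both cases Lemma~\ref{dims} gives $\sum a_c+\nu^+/2\le3\nu/4$. Hence
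\[
\Phi\le\tfrac34\nu\tau-\tfrac12\tau^2\le\tfrac9{80}k^2.
\]

\smallskip\noindent{\it Case 2: $\B=-\A\ne\A$.}\quad Here $\nu_c^+=\nu_c^-$, and $X,Y$ are non-isomorphic $T$-modules. We may identify both with $\F_{2^n}$ so that $T$ acts by pairs of scalars $(\lambda,\lambda^{-1})$.

Suppose that $\nu=0$. Then $L_2$ has weight zero, so all weights of $L_3$ lie in $\A\cup\B$, and $L_3=0$. Thus $H$ is a quotient of $\tH/\gamma_3(\tH)$, and $H'$ is a $T$-trivial quotient of $X\otimes Y$. The largest such quotient is given by the multiplication map $X\otimes Y\to\F_{2^n}$. So $H=H(U)$ for some $U$, and $(H,B)$ is special.

We may therefore assume that $\nu>0$. If $\nu^->0$, then $\nu\ge2\nu^-\ge2n$. If $\nu^-=0$, then the argument just given shows that $L_2$ has a non-zero weight $\alpha_i-\alpha_l$. The order of this weight is divisible by $r$, so $\nu\ge n$. In both cases $n+\nu^-\le\frac23(n+\nu)$. Applying \eqref{e:key} with $\hat a_2=n$, $\hat a_{c+1}=\nu_c^-$ and $\zeta=1$, we obtain
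\[
\Phi\le\tfrac23(n+\nu)\tau-\tfrac38\tau^2\le\tfrac8{75}k^2.
\]

\smallskip\noindent{\it Case 3: $\A=\B=-\A$.}\quad Here $\eta=1/2$ and $\nu_c^+=\nu_c^-$. Put $\tau'=\tau-\tau_2$. Apply \eqref{e:key} to the indices at least $3$, with $\hat a_{c+1}=\frac34\nu_c^-$ and $\zeta=2/3$. Since $\sigma_2=0$, this accounts for all of $\Phi$ except the terms coming from $R_{2,0}$. By Lemma~\ref{zero}~(3),
\[
\Phi\le\tfrac34\nu^-\tau'-\tfrac5{12}\tau'^2+\tfrac12n\tau-\tfrac12\tau_2^2 .
\]
Now $\frac34\nu^-\ge\tau'/2$ by \eqref{e:half}, and $n\ge\tau_2$. Therefore
\[
\Phi\le\tfrac34(n+\nu)\tau-\bigl(\tfrac34\tau_2\tau+\tfrac5{12}\tau'^2\bigr)\le\tfrac34(n+\nu)\tau-\tfrac25\tau^2\le\tfrac{45}{368}k^2.
\]
This completes the proof. \qed

\section{Proof of Theorem~\ref{main}}\label{s:end}

Let $\G$ be $2$-arc-transitive of $p$-power order at most $2^k$ and of valency $d\ge d_0$, where $d_0$ is large enough for the preceding results to apply. If $p$ is odd, then by Proposition~\ref{li} the graph $\G$ is one of the covers counted in Proposition~\ref{nonaff} for a base (B1).

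Let $p=2$. If $\G$ is bipartite, put $\G^*=\G$ and $G=\Aut(\G)$. Otherwise let $\G^*$ be the bipartite double of $\G$, and let $G=\Aut(\G)\times\langle z\rangle$, where $z$ is the covering involution. By Proposition~\ref{li}, $G$ has a semiregular normal $2$-subgroup $P\le G^+$ for which one of the following holds.
\begin{enumerate}
\item[(i)] $\G^*_P=\K_{m,m}-m\K_2$ and $G^+/P$ is almost simple and $3$-transitive.
\item[(ii)] $\G=\G^*$ and $\G_P=\K_{2^n,2^n}$.
\item[(iii)] $P$ is regular on each bipart of $\G^*$.
\end{enumerate}
In case (i), $\G^*$ arises from a base (B2). In case (ii), by Proposition~\ref{hpz}, it arises from a base (B3) or from a pair $(H,B)$ as in Section~\ref{s:aff}, with $B$ the stabiliser of an edge.

Consider case (iii), and let $\{u,v\}$ be an edge. The graph $\G^*$ is a regular cover of a dipole, and $G_u$ is faithful on the neighbours of $u$ by \cite[Lemma 2.3]{HPZ}. If $G_u$ is almost simple, then its socle gives a base (B4).

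Suppose that $G_u$ is affine of odd degree. Then $G_{uv}$ contains a subgroup of a Singer cycle of order at least $\sqrt d$. Its $2$-part or its odd part gives a base (B5). Moreover $\soc(G_u)$ acts faithfully on the Frattini quotient of $P$, and its $d-1$ non-trivial characters are conjugate under $G_{uv}$. So $d\le k+1$, as required in Proposition~\ref{nonaff}.

Suppose that $G_u$ is affine of degree $2^n$. Put $X=\soc(G_u)$ and $Y=\soc(G_v)$. Then $H=PX=PY$ is an edge-regular normal $2$-subgroup of $G$, so $H=\langle X,Y\rangle$ and $\G^*\cong\Sigma(H,X,Y)$. Both $X$ and $Y$ are irreducible under $G_{uv}$, and neither maps onto the Frattini quotient of $H$. This quotient is therefore $X\times Y$, and $H$ is a mixed dihedral group. So again $\G^*$ arises from a pair $(H,B)$.

If $\G$ is not bipartite in this last case, then $P$ is regular on the vertices of $\G$. The element of $P$ taking the image of $u$ to the image of $v$ centralises $G_{uv}$ and conjugates $X$ to $Y$. Hence $(H,B)$ is not special. So a special pair can arise only when $\G=\G^*$, and then $\G\cong\Sigma(n,U)$.

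It remains to add up the other cases. There are $2^{O(k)}$ relevant bases and at most $k$ values of $n$. Propositions~\ref{nonaff} and~\ref{aff} thus give at most $2^{0.1225k^2+O(k)}$ covers. For $p=2$, each is counted together with a subgroup of $G^+$ that is transitive on both biparts, namely $\Lambda/N$ or $H$. When $\G\ne\G^*$, the involution $z$ centralises this subgroup and so is determined by the image of one vertex. This leaves at most $2^k$ possibilities for $\G=\G^*/\langle z\rangle$. Hence, for large $k$, at most $2^{0.123k^2}$ of the graphs $\G$ are not of the form $\Sigma(n,U)$. \qed

\end{document}
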